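# Gradient regularity for axisymmetric oblique derivative problems on cones: all angles and measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrecker proved an a priori $C^{1,\alpha}$ estimate at the vertex of a circular cone for axisymmetric solutions of oblique derivative problems, assuming continuous leading coefficients and a restricted range of oblique angles. We prove the estimate for every oblique angle and for bounded measurable coefficients, in all dimensions $n\ge3$. We then remove the a priori regularity assumption at the vertex. For coefficients that are continuous and rotation invariant at the vertex, we determine the exact set of angles for which all solutions are $C^{1,\alpha}$, and the optimal exponent. The main tool is a nonnegative measure associated with an axisymmetric solution, whose flux through the lateral boundary is an exact derivative.

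## 1. Introduction

### 1.1. Setting

Let $n\ge3$. Write $x=(x',z)\in\mathbb R^{n-1}\times\mathbb R$, $\rho=|x'|$, $r=|x|$ and $z=r\cos\theta$. Fix $\theta_0\in(0,\pi)$ and set
$$K=\{x\ne0:\theta\le\theta_0\},\quad \Gamma=\{x\neq0:\theta=\theta_0\},\quad K_t=K\cap\{r\le t\},\quad \Gamma_t=\Gamma\cap K_t .$$
We study
$$A^{ij}u_{ij}+A^iu_i+A^0u=f\ \text{ in the interior of }K_1,\qquad \beta\cdot Du+\beta^0u=g\ \text{ on }\Gamma_1. \tag{P}$$
A *solution* is an axisymmetric function $u=u(z,\rho)\in C^2(K_1)\cap C(\overline{K_1})$ satisfying (P). At the vertex it is only assumed continuous.

Call a symmetric matrix *elliptic* if its eigenvalues lie in $[1/\Lambda,\Lambda]$. For $\alpha\in(0,1)$, hypothesis $(H_\alpha)$ consists of the following conditions.

* $A=(A^{ij})$ is Borel measurable and elliptic, and $|A^i|+|A^0|\le M_0r^{\alpha-1}$.
* $\beta=\beta_1(r)e_z+\beta_2(r)e_\rho$ and $\beta^0=\beta^0(r)$, where $\beta_1,\beta_2,\beta^0$ have $C^\alpha[0,1]$ norm at most $M_0$. Also $\beta\cdot\nu\ge1/M_0$, where $\nu$ is the inward unit normal.
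* $(\beta_1,\beta_2)(0)=(\cos s,\sin s)$ with $s\in(\theta_0-\pi,\theta_0)$. This interval is the full range of inward directions.
* $\mathcal N:=\sup|u|+\sup r^{1-\alpha}|f|+\|g\|_{C^\alpha[0,1]}<\infty$, where $g=g(r)$.

Put $\beta_s=\cos s\,e_z+\sin s\,e_\rho$ and $g_0=g(0)-\beta^0(0)u(0)$. The estimate of interest is
$$\|u\|_{C^{1,\alpha}(\overline{K_{1/2}})}\le C\mathcal N,\qquad C=C(n,\Lambda,\theta_0,s,\alpha,M_0). \tag{E}$$

### 1.2. Previous results

The best result I know for (P) is due to Schrecker [S, Theorem 1.1 and §3]. For small $\alpha$ he proves an a priori estimate for solutions already known to lie in the weighted space $C^{(-1-\alpha)}_{2,\alpha}\subset C^{1,\alpha}$. Besides $(H_\alpha)$ and weighted Hölder conditions on the coefficients and data, he assumes that:

1. $A$ is continuous up to the vertex, and his constant depends on the modulus of continuity;
2. $A(0)$ is invariant under rotations about the axis;
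3. $s<-\pi/2$ or $-s_1<s<\pi/2$, for a small non-explicit $s_1>0$.

For the Laplacian in $\mathbb R^3$ he constructs non-$C^1$ solutions for $s>\pi/2$ and for an interval of negative angles. The angles between that interval and $-s_1$ are left open.

Fields $\beta$ that are continuous at the vertex, which here means $s=0$, were treated by Lieberman [L2, L3]. When $A$ is continuous at the vertex, Kondrat'ev's theory [K, KMR] reduces regularity to locating the spectrum of an operator pencil. See [BB] for oblique problems and [APPP] for the Neumann Laplacian. This theory does not apply to general measurable coefficients.

In the plane, $C^{1,\alpha}$ estimates need no continuity of $A$ [N, L1], which is important in shock reflection [CF]. In $\mathbb R^3$ they fail even in the interior [Sa], and there is not even a $W^{1,1}$ estimate [LST]. Under axial symmetry, higher regularity across the axis is known for Hessian equations [NV] and for the $p$-Poisson equation [P]. Both of these works use the derivative transverse to the axis, as we do, but their operators are translation invariant.

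### 1.3. New results

The main theorem removes all three assumptions above.

**Theorem 1.** *For every $\theta_0\in(0,\pi)$ and every $s\in(\theta_0-\pi,\theta_0)$ there is $\bar\alpha=\bar\alpha(n,\Lambda,\theta_0,s)\in(0,1)$ with the following property. Assume $(H_\alpha)$ with $\alpha\le\bar\alpha$. Let $u$ be a solution with $u-u(0)=O(r^{1-\bar\alpha})$, and assume $g_0=0$ if $\cos s=0$. Then $u\in C^{1,\alpha}(\overline{K_{1/2}})$ and (E) holds.*

Both conditions on $u$ hold automatically if $u$ is $C^1$ up to the vertex, since then $Du(0)=ce_z$ with $c\cos s=g_0$. So the a priori estimate holds for every angle. As $A$ needs no regularity, the theorem also applies to uniformly elliptic quasilinear and fully nonlinear equations once they are written in the form (P).

The proof requires an interior estimate, which to my knowledge is also new.

**Theorem 2.** *There are $\alpha_1\in(0,1)$ and $C$, depending only on $n$ and $\Lambda$, such that for every axisymmetric $u\in C^2(\overline{B_1})$ and every elliptic $A(x)$,*
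$$\|u\|_{C^{1,\alpha_1}(B_{1/2})}\le C\big(\sup|u|+\sup|A^{ij}u_{ij}|\big).$$

Next we drop the growth hypothesis. The viscosity form of the boundary condition at the vertex is the following: for each $c\in\mathbb R$ and each choice of sign,
$$\pm(u-u(0)-cz)\le o(r)\ \text{ in }K\quad\Longrightarrow\quad\pm(c\cos s-g_0)\ge0. \tag{V}$$

**Theorem 3.** *Assume $(H_\alpha)$ with $\alpha\le\bar\alpha$.*

*(a) If $s<-\pi/2$, every solution satisfies (E).*

*(b) If $|s|<\pi/2$, a solution satisfies (E) if and only if it satisfies (V).*

*(c) If $s\ge\pi/2$, there is a non-Lipschitz solution of $\Delta u=0$, $\beta_s\cdot Du=\mathrm{const}$, that satisfies (V).*

Condition (V) cannot be omitted in (b), even for the Neumann problem. For example, $r^{1/2}$ is a solution when $A=I+(2n-3)e_r\otimes e_r$.

Finally, suppose $A$ is continuous at the vertex with $A(0)=I$. Any rotation invariant $A(0)$ reduces to this case by rescaling $x'$ and $z$, which changes $\theta_0$ and $s$ accordingly. Define
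$$s_*=\theta_0-\frac\pi2-\arctan\Big(\frac{n-2}{\sin^{n-2}\theta_0}\int_0^{\theta_0}\sin^{n-2}t\,dt\Big).$$
Then $|s_*|<\pi/2$, and $s_*=(\theta_0-\pi)/2$ when $n=3$. The axisymmetric harmonic functions on $K$ that are homogeneous of degree $\gamma\in\mathbb C$ are the multiples of
$$h_\gamma=r^\gamma\,{}_2F_1\big(-\gamma,\gamma+n-2;\tfrac{n-1}2;\sin^2\tfrac\theta2\big).$$
Define the entire function $b$ by $\beta_s\cdot Dh_\gamma=b(\gamma)r^{\gamma-1}$ on $\Gamma$. Let $\gamma_*$ be its least zero in $(1,\infty)$, or $\infty$ if there is none.

**Theorem 4.** *Assume $(H_\alpha)$ and $|A-I|\le\omega(r)$, where $\omega(0+)=0$.*

*(a) Let $\alpha\le\bar\alpha$. If $s<-\pi/2$ or $s_*<s<\pi/2$, every solution satisfies (E). The same holds for $s=s_*$ if $\omega(r)=O(r^\alpha)$. For every other $s$ there is a non-Lipschitz solution of $\Delta u=0$, $\beta_s\cdot Du=\mathrm{const}$.*

*(b) For every $s$ and every $\alpha<\min\{1,\gamma_*-1\}$, each solution in $C^1(\overline{K_1})$ satisfies*
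$$|u(x)-u(0)-Du(0)\cdot x|\le C\mathcal Nr^{1+\alpha}, \tag{1.1}$$
*where $C$ also depends on $\omega$. This fails for $\alpha>\gamma_*-1$.*

Under Schrecker's weighted Hölder hypotheses, Schauder estimates on dyadic annuli turn (E) or (1.1) into his $C^{(-1-\alpha)}_{2,\alpha}$ estimate near the vertex, as in Step 3 of the proof of [S, Theorem 3.1].

The proofs use the divergence structure of the planar Hessian determinant, which goes back to Bernstein, Morrey and Nirenberg. We combine it with a sign function, as in Kato's inequality, and with a three-annulus argument of the kind used by L. Simon. The logarithmic barrier in §7 corresponds to the criterion of Kwon and Williams [KW] for reflected Brownian motion to miss the vertex. The homogeneous counterexamples extend Schrecker's construction to all dimensions.

## 2. Preliminaries

We identify axisymmetric functions and sets with their sections in the half-plane $\{(z,\rho):\rho\ge0\}$. The symbol $\nabla$ denotes the gradient in $(z,\rho)$, and $\iint$ denotes integration against $dz\,d\rho$.

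For axisymmetric $u$ we have $D^2u=\operatorname{diag}(\nabla^2u,\rho^{-1}u_\rho I_{n-2})$. Hence, on any meridian half-plane,
$$A^{ij}u_{ij}=\operatorname{tr}(a\nabla^2u)+a_0u_\rho/\rho, \tag{2.1}$$
where $a$ is an elliptic $2\times2$ matrix and $0<a_0\le(n-2)\Lambda$.

If $A^{ij}h_{ij}=0$, the eigenvalues $\lambda_1,\lambda_2$ of $\nabla^2h$ satisfy $a_1\lambda_1+a_2\lambda_2=-a_0h_\rho/\rho$ with $a_1,a_2\in[1/\Lambda,\Lambda]$. Squaring gives
$$-\det\nabla^2h\ge c|\nabla^2h|^2-Ch_\rho^2/\rho^2. \tag{2.2}$$

Away from the axis we use the planar estimates of Nirenberg [N] and Lieberman [L1].

**Lemma 2.1.** *There is $\alpha_0(\Lambda)\in(0,1)$ such that the following holds for $0<\alpha\le\alpha_0$. Let $Q_1$ be the unit disc or half-disc. Let $u\in C^2(\overline{Q_1})$ satisfy $|\operatorname{tr}(a\nabla^2u)|\le M_1|\nabla u|+M$ with $a$ elliptic. In the half-disc case suppose that $\beta\cdot\nabla u+\beta^0u=g$ on the diameter, where*
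$$|\beta|\ge1/M_1,\qquad \|\beta\|_{C^\alpha}+\|\beta^0\|_{C^\alpha}\le M_1,\qquad \|g\|_{C^\alpha}\le M.$$
*Then $\|u\|_{C^{1,\alpha}(Q_{1/2})}\le C(\Lambda,M_1,\alpha)(\sup|u|+M)$.*

*Proof.* By the usual interpolation and absorption argument, it suffices to bound $[\nabla u]_\alpha$ when $|u|,|\nabla u|,M\le1$. For the disc this is [GT, Theorem 12.4].

For the half-disc, fix $y_0$ on the diameter with $|y_0|\le3/4$, and let $p=\beta(y_0)\cdot(\nabla u-\nabla u(y_0))$. Then $|p|\le C|y-y_0|^\alpha$ on the diameter. Moreover $p$ solves a uniformly elliptic divergence form equation whose right side is the divergence of a bounded field [GT, §13.2].

Let $m(t)=\sup_{B_t(y_0)}|p|$. The boundary weak Harnack inequality [GT, Theorem 8.26] gives $m(t)\le\vartheta m(4t)+Ct^\alpha$ with $\vartheta=\vartheta(\Lambda)<1$. Thus $m(t)\le Ct^\alpha$, provided $4^{\alpha_0}\vartheta<1$.

Since $|\nabla^2u|\le C(|\nabla p|+1)$, Caccioppoli's inequality gives $\iint|\nabla^2u|^2\le Cd^{2\alpha}$ on each Whitney disc of radius $d$. On such a disc $u$ is therefore within $Cd^{1+\alpha}$ of an affine function. The interior estimate bounds $[\nabla u]_\alpha$ uniformly on Whitney discs, and chaining finishes the proof. ∎

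By (2.1), the lemma applies to axisymmetric solutions on discs of radius at most a fixed fraction of their distance to the axis, with scale invariant constants.

**Lemma 2.2.** *Let $u$ be $C^2$ and axisymmetric, and suppose $|A^{ij}u_{ij}|\le q$, where $q>0$ is continuous and axisymmetric. Then there is an operator $\tilde L=\tilde A^{ij}\partial_{ij}$ with smooth elliptic coefficients, invariant under $O(n-1)$, such that $|\tilde Lu|\le2q$.*

*Proof.* Near each point, including boundary points, some constant elliptic matrix satisfies the required inequality. Patch these matrices with a locally finite partition of unity, then average over $O(n-1)$. ∎

We treat two cases together. In the *interior case* the ambient set is $\mathbb R^n$, there is no boundary condition, and $\mathcal P=\{a+cz\}$. In the *cone case* the ambient set is $K$, the boundary condition is $\beta_s\cdot Dh=0$, and $\mathcal P=\{a+cz:c\cos s=0\}$.

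Let $U(a,b)$ be the part of the ambient set where $a<r<b$. A *model solution* is a smooth axisymmetric function $h$ that satisfies $A^{ij}h_{ij}=0$ for some elliptic $A$, together with the boundary condition if there is one. Subtracting an element of $\mathcal P$ preserves this property.

**Lemma 2.3.** *Let $u$ be axisymmetric and $M>0$.*

*(a) If $u\in C^2(\overline{B_1})$ and $|A^{ij}u_{ij}|\le M$, there is a model solution $h$ in $B_1$ with $|u-h|\le CM$.*

*(b) In the cone case, let $R\ge2$. Suppose $u$ is $C^2$ on the closure of $U(\frac1{2R},2R)$, and satisfies there $|A^{ij}u_{ij}|\le M$ and, on $\Gamma$, $|\beta_s\cdot Du|\le M$. Then there is a model solution $h$ in $U(\frac1R,R)$ with $|u-h|\le C_RM$.*

*Proof.* By Lemma 2.2 and approximation in $C^2$, we may assume that $u$ is smooth and that the bounds hold with $3M$ for a smooth invariant operator $\tilde L$. For (a), solve the Dirichlet problem for $\tilde L$ with boundary data $u$.

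For (b), let $\Gamma'=\Gamma\cap\{\frac2{3R}\le r\le\frac{3R}2\}$. Rounding edges gives a smooth axisymmetric domain $G$ with $U(\frac1R,R)\subset\overline G\subset U(\frac1{2R},2R)$ and $\Gamma'\subset\partial G$. On $\partial G$ choose a smooth invariant operator
$$\mathcal Bw=\tilde\beta\cdot Dw-\chi w. \tag{2.3}$$
Here $\tilde\beta$ points strictly inward and equals $\beta_s$ on $\Gamma'$, while $0\le\chi\le1$, $\chi=0$ on $\Gamma\cap U(\frac1R,R)$, and $\chi=1$ off $\Gamma'$.

By Hopf's lemma and the Fredholm alternative [GT, §6.7], the problem
$$\tilde Lw=\tilde Lu,\qquad \mathcal Bw=(1-\chi)\tilde\beta\cdot Du$$
has a unique smooth solution. It is axisymmetric by uniqueness.

Let $\varphi=\pm z\pm\rho^2$, with the signs chosen so that $\beta_s\cdot D\varphi=|\cos s|+2\rho|\sin s|$. Since $|D\varphi|\ge1$, the function $\psi=C_1-e^{k\varphi}$ satisfies $\psi\ge0$, $\tilde L\psi\le-c$ and $\mathcal B\psi\le-c$ if first $k$ and then $C_1$ are large. Thus $|w|\le C_RM$. Take $h=u-w$. ∎

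## 3. A nonnegative measure

Let $h$ be a smooth axisymmetric solution of $A^{ij}h_{ij}=0$ on a relatively open subset of $\mathbb R^n$, of $K$, or of a smooth axisymmetric supergraph $\{z\ge F(\rho)\}$. No boundary condition is imposed yet. Let $\Sigma$ be the meridian section, $\Gamma$ the lateral boundary curve (possibly empty), and $\tau$ its unit tangent in the direction of increasing $\rho$. Put
$$v=h_\rho,\qquad X=(h_{z\rho},-h_{zz}).$$
Then
$$\operatorname{div}X=0,\qquad X\cdot\nabla v=-\det\nabla^2h,$$
and the outward normal component of $X$ on $\Gamma$ is $-\partial_\tau h_z$.

Test functions $\phi\in C_c^\infty(\Sigma)$ need not vanish on the axis or on $\Gamma$. With $\operatorname{sgn}0=0$, define
$$\mu(\phi)=-\iint\operatorname{sgn}(v)\,X\cdot\nabla\phi-\int_\Gamma\phi\,\operatorname{sgn}(v)\,\partial_\tau h_z. \tag{3.1}$$
This functional is unchanged by adding $a+cz$ to $h$, and it scales like $\nabla h$.

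**Lemma 3.1.** *$\mu$ is a nonnegative Radon measure, and $\mu\ge|h_{zz}|\,dz$ on the axis. For $\eta\in C_c^\infty(\operatorname{int}\Sigma)$ and $\delta>0$,*
$$\iint\frac{\eta^2|\nabla^2h|^2}{(|v|+\delta)^2}\le C\iint\Big(|\nabla\eta|^2+\frac{\eta^2}{\rho^2}\Big)+\frac C\delta\,\mu(\eta^2). \tag{3.2}$$

*Proof.* Let $\Phi(v)=v/(|v|+\delta)$, so that $\Phi'(v)=\delta/(|v|+\delta)^2$. For $\phi\ge0$, the divergence theorem on $\{\rho>\varepsilon\}$ gives
$$-\iint_{\rho>\varepsilon}\Phi(v)X\cdot\nabla\phi-\int_{\Gamma\cap\{\rho>\varepsilon\}}\phi\,\Phi(v)\,\partial_\tau h_z
=-\iint_{\rho>\varepsilon}\phi\,\Phi'(v)\det\nabla^2h-\int_{\rho=\varepsilon}\phi\,\Phi(v)h_{zz}\,dz .$$
By (2.2) and $\Phi'(v)v^2\le\delta$, the first term on the right is at least $-C_\phi\delta/\varepsilon^2$. Let $\delta\to0$ and then $\varepsilon\to0$. The left side tends to $\mu(\phi)$.

On the axis, $D^2h=\operatorname{diag}(h_{\rho\rho}I_{n-1},h_{zz})$. Where $h_{zz}(z,0)\ne0$, the equation forces $h_{\rho\rho}(z,0)$ to have the opposite sign. At such points $\operatorname{sgn}v(z,\varepsilon)=-\operatorname{sgn}h_{zz}(z,0)$ for small $\varepsilon$. Dominated convergence yields
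$$\mu(\phi)\ge\int\phi(z,0)\,|h_{zz}(z,0)|\,dz,$$
which proves the first assertion.

For the second, integration by parts gives
$$-\iint\eta^2\Phi'(v)\det\nabla^2h=\mu(\eta^2)+\iint(\operatorname{sgn}v-\Phi(v))\,X\cdot\nabla(\eta^2).$$
Here $|\operatorname{sgn}v-\Phi(v)|\le\delta/(|v|+\delta)$. Divide by $\delta$, and apply (2.2) and Young's inequality. ∎

Define the excess
$$E(t)=E_h(t)=t^{-1}\min_{\ell\in\mathcal P}\ \sup_{U(t/2,2t)}|h-\ell|.$$
The next lemma shows that $\mu$ controls it.

**Lemma 3.2.** *Every bounded model solution in $U(t/4,4t)$ satisfies*
$$E(t)\le\tfrac18\big[E(t/2)+E(t)+E(2t)\big]+C\mu\big(U(t/4,4t)\big). \tag{3.3}$$
*In particular, if $E(t/2)\le2E(t)$, then*
$$E(t)\le\tfrac15E(2t)+C\mu\big(U(t/4,4t)\big). \tag{3.4}$$

*Proof.* Take $t=1$ and $U=U(1/4,4)$. If (3.3) fails, there are model solutions $h_k$ for which the bracket equals $1$, $E_{h_k}(1)>1/8$, and $\mu_k(U)\to0$. The three annuli overlap, so after subtracting elements of $\mathcal P$ we have $|h_k|\le C$ in $U$.

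By the Krylov–Safonov estimate [GT, Corollary 9.24] and Lemma 2.1, a subsequence converges locally uniformly in $U$ to a function $h$. Away from the axis the convergence is locally $C^1$, up to $\Gamma$. Put $v=h_\rho$, and let $\Sigma^\circ$ be the interior of the meridian section of $U$, which is connected.

*Claim: if $v\le0$ on a nonempty open set $O\subset\Sigma^\circ$, then $v\le0$ throughout $\Sigma^\circ$. The same holds for $-v$.*

Let $k\to\infty$ in (3.2) with $\delta$ fixed. This shows that $\nabla\log(1+v^+/\delta)$ is bounded in $L^2_{\rm loc}(\Sigma^\circ)$ independently of $\delta$. The function $\log(1+v^+/\delta)$ vanishes on $O$, so by Poincaré's inequality it is bounded in $L^2_{\rm loc}(\Sigma^\circ)$ as well. Letting $\delta\to0$ forces $v^+=0$, which proves the claim.

Thus $v$ has one sign, say $v\ge0$. By Lemma 3.1,
$$\int_{1/4}^4|\partial_{zz}h_k(z,0)|\,dz\to0,$$
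so $h$ agrees on this segment of the axis with an affine function $\ell(z)$. Since $v\ge0$, we have $h-\ell\ge0$ in a small ball about $e_z$, with equality at its centre. Apply Harnack's inequality [GT, Corollary 9.25] to $h_k-\ell+o(1)$. It gives $h=\ell$ in a smaller ball. Hence $v$ vanishes on an open set, and the claim gives $v\equiv0$.

Now $v_k\to0$ locally uniformly in $\Sigma^\circ$. By (3.2), $\limsup_k\iint\eta^2|\nabla^2h_k|^2\le C_\eta\delta^2$ for every $\delta>0$. Therefore $h=a+cz$. In the cone case the boundary condition passes to the limit, so $h\in\mathcal P$ in both cases. Then $E_{h_k}(1)\to0$, a contradiction. ∎

We next bound $\mu$ from above. In the cone case let $\kappa=\tan s$ if $\cos s\ne0$, so that $h_z=-\kappa v$ on $\Gamma$. If $\cos s=0$, then $v=0$ on $\Gamma$ and we put $\kappa=0$. In either case
$$-\operatorname{sgn}(v)\,\partial_\tau h_z=\partial_\tau(\kappa|v|)\quad\text{a.e. on }\Gamma. \tag{3.5}$$
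The boundary term in (3.1) is thus an exact derivative, whatever the sign of $\kappa$. This is why no restriction on $s$ is needed. Identity (3.5) also holds if $h_z=-\kappa v$ with a smooth variable $\kappa$.

Fix a smooth function $0\le\zeta\le1$ that equals $1$ for $r\le3/4$, vanishes for $r\ge3/2$, and is independent of $\rho$ near the axis. Put $\zeta_t=\zeta(\cdot/t)$ and
$$J(t)=-\iint\operatorname{sgn}(v)X\cdot\nabla\zeta_t-\kappa\int_\Gamma|v|\,\partial_\tau\zeta_t .$$
The last term is absent in the interior case.

**Lemma 3.3.** *Every model solution in $U(t/2,2t)$ satisfies*
$$|J(t)|\le CE(t)+Ct^{-2}\iint_{U(3t/4,3t/2)}|v|.$$

*Proof.* Take $t=1$ and subtract the minimizing element of $\mathcal P$. By Lemma 2.1, $|\nabla h|\le CE(1)$ on compact subsets of $U(1/2,2)$ away from the axis. This bounds the term on $\Gamma$. Next,
$$-\operatorname{sgn}(v)X\cdot\nabla\zeta=-\zeta_z\,\partial_z|v|+\operatorname{sgn}(v)\,h_{zz}\,\zeta_\rho .$$
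Integration by parts in $z$ bounds the integral of the first term as required.

The second term is supported away from the axis, so an $L^2$ bound for $\nabla^2h$ there suffices. Rotate $\nabla h$ into components $(p,q)$, with $p=\beta_s\cdot\nabla h$ in the cone case. Then $\det\nabla^2h\,dz\wedge d\rho=dp\wedge dq$, and $p=0$ on $\Gamma$. For a cutoff $\eta$ supported away from the axis,
$$\iint\eta^2\,dp\wedge dq=-2\iint\eta p\,d\eta\wedge dq .$$
Together with (2.2), this gives $\iint\eta^2|\nabla^2h|^2\le C_\eta E(1)^2$. ∎

## 4. The axis: proof of Theorem 2

**Step 1: a bound for $v$.** Let $h$ be a model solution near $\overline{B_4}\subset\mathbb R^n$. Put $H=\sup_{B_4}|h|$ and $V=\sup_{B_2}|v|$. Lemma 2.1 gives $|v|\le CH/\rho$ in $B_2$, and hence $|v|\le C\sqrt{HV/\rho}$ there. By Lemma 3.3,
$$\mu(B_{3/4})\le\mu(\zeta)=J(1)\le C(H+\sqrt{HV}).$$

Let $E_{x_0}$ denote the excess centred at an axis point $x_0\in B_{1/8}$. The maximum principle gives $E_{x_0}(t/2)\le2E_{x_0}(t)$. Sum (3.4) over dyadic annuli, which have bounded overlap, to get
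$$\sum_{j\ge3}E_{x_0}(2^{-j})\le C(H+\sqrt{HV}). \tag{4.1}$$
Given $x\in B_{1/8}$ off the axis, let $x_0$ be its projection to the axis, and choose $j$ with $3/4\le2^j\rho<3/2$. Lemma 2.1 gives $|v(x)|\le CE_{x_0}(2^{-j})$. Therefore
$$\sup_{B_{1/8}}|v|\le C(H+\sqrt{HV}). \tag{4.2}$$

Let $d=4-|x|$ and $S=\sup_{B_4}d|v|$, which is finite. If $\rho\ge d/100$, Lemma 2.1 gives $d|v(x)|\le CH$. Otherwise, rescale (4.2) to the ball $B_d(x_0)\subset B_4$. Since $|v|\le2S/d$ on $B_{d/2}(x_0)$, this gives $d|v(x)|\le C(H+\sqrt{HS})$. It follows that $S\le CH$, and so $V\le CH$.

**Step 2: decay.** Put $e(t)=t^{-1}\min_{\ell\in\mathcal P}\sup_{B_t}|h-\ell|$. Then $e(t/2)\le2e(t)$, and $e(t)\le E(t)$ by the maximum principle. Apply (4.1) to $h-\ell$, use $V\le CH$, and rescale. We obtain
$$T(t):=\sum_{j\ge0}e(2^{-j}t)\le Ce(t)=C\big(T(t)-T(t/2)\big).$$
So $T$ decays geometrically. Hence $e(\vartheta t)\le C\vartheta^\sigma e(t)$ for $0<\vartheta\le1$, with $\sigma=\sigma(n,\Lambda)\in(0,1)$.

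**Step 3: the right-hand side.** Let $u$ be as in Theorem 2, with $|u|\le1$ and $|A^{ij}u_{ij}|\le1$. About any axis point of $B_{3/4}$, Lemma 2.3(a) and Step 2 give
$$e_u(\vartheta t)\le C\vartheta^\sigma e_u(t)+C\vartheta^{-1}t\qquad(t\le1/4).$$
Iteration with a fixed small $\vartheta$ gives $e_u(t)\le Ct^{\alpha_1}$, where $\alpha_1=\min\{\sigma/2,\alpha_0\}$.

Lemma 2.1 now bounds $[\nabla u]_{\alpha_1}$ uniformly on Whitney discs of the half-plane. Chaining bounds $\nabla u$ in $C^{\alpha_1}$ up to the axis. Since $u_\rho=0$ on the axis, the field $Du=u_ze_z+u_\rho e_\rho$ satisfies the same bound. ∎

First order terms can be added in Theorem 2 by interpolation and absorption. Combining this with Lemma 2.1 and rescaling gives a local estimate for (P). Under $(H_\alpha)$ with $\alpha\le\alpha_1$, for $t\le1/2$ and $U'=U(2t/3,5t/3)$,
$$\sup_{U'}|Du|+t^\alpha[Du]_{\alpha;U'}\le C\Big(t^{-1}\sup_{U(t/2,2t)}|u|+|g(0)|+\mathcal Nt^\alpha\Big). \tag{4.3}$$

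## 5. The vertex: proof of Theorem 1

From now on we are in the cone case.

**Lemma 5.1.** *There is an integer $N=N(n,\Lambda,\theta_0,s)$ such that every bounded model solution in $U(2^{-N-1},2^{N+1})$ satisfies*
$$E(1)\le\tfrac14\max_{|j|\le N}E(2^j).$$

*Proof.* Theorem 2 and Lemma 2.1 give $|v|\le CE(t)$ on $U(3t/4,3t/2)$. So $|J(t)|\le CE(t)$ by Lemma 3.3. For $4t<T$, (3.1) and (3.5) then give
$$\mu\big(U(2t,T/2)\big)\le\mu(\zeta_T-\zeta_t)=J(T)-J(t)\le C\big(E(t)+E(T)\big).$$
Let $S_m=\sum_{|j|\le m}E(2^j)$. For $m+3\le N$, summing (3.3) gives
$$S_m\le\tfrac38S_{m+1}+C\big(E(2^{-m-3})+E(2^{m+3})\big).$$
Thus $S_m\le C(S_{m+3}-S_m)$. Equivalently, $S_m\le qS_{m+3}$ for some $q<1$ independent of $m$ and $N$. For $N=3k$ this yields
$$E(1)\le q^k(6k+1)\max_{|j|\le N}E(2^j).$$
Take $k$ large. ∎

Set $\bar\alpha=\min\{\alpha_1,1/(2N)\}$.

**Lemma 5.2.** *Let $w\in C^2(K_1)$ be axisymmetric with $w=O(r^{1-\bar\alpha})$. Let $0<|\gamma|\le\bar\alpha$ and $M>0$, and suppose*
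$$r|A^{ij}w_{ij}|\le Mr^\gamma\ \text{ in }K_{1/2},\qquad|\beta_s\cdot Dw|\le Mr^\gamma\ \text{ on }\Gamma_{1/2}.$$
*Put $M'=M+\sup|w|$. Then $|w-cz|\le C_\gamma M'r^{1+\gamma}$ for some $c$ with $c\cos s=0$ and $|c|\le C_\gamma M'$.*

*Proof.* Let $y_k=E_w(2^{-k})$ for $k\ge1$. Lemmas 2.3(b) and 5.1 give
$$y_k\le\tfrac14\max_{|j|\le N}y_{k+j}+C_1M2^{-\gamma k}\qquad(k\ge N+3).$$
For $\varepsilon>0$ put $Y_k=C_2M'2^{-\gamma k}+\varepsilon2^{k/N}$. Choose $C_2\ge2C_1$ so large that $y_k\le C_2M'2^{-\gamma k}$ for $k<N+3$. Note that $\max_{|j|\le N}Y_{k+j}\le2Y_k$, and that $y_k/Y_k\to0$ by the growth hypothesis.

Suppose $\lambda=\sup_ky_k/Y_k>1$. The supremum is attained at some $k\ge N+3$, and there $\lambda Y_k\le\frac\lambda2Y_k+\frac12Y_k$, which is impossible. Letting $\varepsilon\to0$ gives $y_k\le CM'2^{-\gamma k}$.

Let $a_k+c_kz\in\mathcal P$ be the minimizers. Since consecutive annuli overlap,
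$$|c_{k+1}-c_k|+2^k|a_{k+1}-a_k|\le CM'2^{-\gamma k}.$$
Also $|c_1|\le CM'$, and $a_k\to0$ because $w\to0$ at the vertex. Summing proves the lemma, with $c=\lim c_k$ if $\gamma>0$ and $c=0$ if $\gamma<0$. ∎

**Proof of Theorem 1.** Subtract $u(0)+c_0z$ from $u$, where $c_0=g_0/\cos s$, or $c_0=0$ if $\cos s=0$. This increases $\mathcal N$ by at most a constant factor and arranges
$$u(0)=g(0)=0. \tag{5.1}$$
By (P), both $r|A^{ij}u_{ij}|$ and, on $\Gamma$, $|\beta_s\cdot Du|$ are at most
$$Cr^\alpha(\mathcal N+|Du|)+C|u|. \tag{5.2}$$

We first show that $Du$ is bounded. Suppose $u=O(r^{1-\tau})$ with $0<\tau\le\bar\alpha$. Then $Du=O(r^{-\tau})$ by (4.3). By (5.2), Lemma 5.2 applies with every nonzero $\gamma\in[-\bar\alpha,\alpha-\tau]$. As long as $\tau\ge\alpha$, this lets us lower $\tau$ by $\alpha/2$. Once $\tau<\alpha$, a positive $\gamma$ is allowed, and we get $u=O(r)$. So $P=\sup_{K_{1/2}}|Du|$ is finite by (4.3).

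Now apply Lemma 5.2 with $\gamma=\alpha$ and $M=C(\mathcal N+P)$. It gives $|u-cz|\le C(\mathcal N+P)r^{1+\alpha}$. The function $u-cz$ solves (P) with data of size $C(\mathcal N+P)$, and it still satisfies (5.1) because $c\cos s=0$. Hence (4.3) gives
$$|Du-ce_z|\le C(\mathcal N+P)r^\alpha,\qquad[Du]_{\alpha;K_{1/2}}\le C(\mathcal N+P).$$
Finally, $|Du|\le C\mathcal N/t$ on $\{t\le r\le1/2\}$ by (4.3). Thus $P\le C\mathcal N/t+Ct^\alpha(\mathcal N+P)$. Choosing $t$ small gives $P\le C\mathcal N$, and (E) follows. ∎

## 6. Proof of Theorem 3(a) and (b)

Normalize as in (5.1), with $\mathcal N\le1$. Write $L'=A^{ij}\partial_{ij}+A^i\partial_i$, so that $|L'u|\le Cr^{\alpha-1}$ and $|\beta\cdot Du|\le C$. By Theorem 1, (E) follows once we show $u=O(r)$.

**Part (a).** Here $\theta_0<\pi/2$ and $\cos s<0$. On a sufficiently small $K_t$, the function $\psi=z-r^{1+\alpha/2}$ satisfies
$$cr\le\psi\le r,\qquad L'\psi\le-r^{\alpha-1},\qquad\beta\cdot D\psi\le-c.$$
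The maximum principle gives $|u|\le C\psi$.

**Part (b).** Here $\cos s>0$, and (V) says that $\pm u\le cz+o(r)$ implies $c\ge0$. If (E) holds, then $Du(0)=0$, and (V) follows by restricting to the axis.

For the converse we construct regular comparison functions. Fix an axisymmetric domain $G$ with $K_{3/2}\subset\overline G\subset\overline{K_2}$ whose boundary is smooth except at $0$. Fix $\mathcal B$ as in (2.3), with $\tilde\beta=\beta_s$ on $\Gamma_{3/2}$, $\chi=0$ on $\Gamma_1$, and $\chi=1$ off $\Gamma_{3/2}$.

**Lemma 6.1.** *Let $\cos s>0$. Let $\tilde L=\tilde A^{ij}\partial_{ij}$ be invariant and elliptic, with coefficients smooth in $\mathbb R^n\setminus\{0\}$. Let $\varphi$ be smooth and axisymmetric, with $|\varphi|\le1$. Then there is an axisymmetric $h\in C^\infty(\overline G\setminus\{0\})\cap C(\overline G)$ with $\tilde Lh=0$, $\mathcal Bh=\chi\varphi$, and $|Dh|\le Cr^{\bar\alpha}$ in $K_{1/2}$. Here $C=C(n,\Lambda,\theta_0,s)$.*

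*Proof.* We round off the vertex. Take a smooth function $0\le\xi\le1$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Near the tip, replace the boundary $z=\rho\cot\theta_0$ by $z=F_\varepsilon(\rho)$, where
$$F_\varepsilon'=\xi(\rho/\varepsilon)\cot\theta_0,\qquad F_\varepsilon=\rho\cot\theta_0\ \text{ for }\rho\ge\varepsilon.$$
On this part of the boundary use the field $\cos s\,(e_z+\kappa_\varepsilon e_\rho)$, where $\kappa_\varepsilon=\xi(\rho/\varepsilon)\tan s$. It points strictly inward, because $1-\tan s\cot\theta_0>0$ implies $1-\xi^2\tan s\cot\theta_0>0$. Make the coefficients smooth at $0$ by interpolating with the Laplacian in $B_\varepsilon$.

The resulting smooth problem has an axisymmetric solution $h_\varepsilon$, and $|h_\varepsilon|\le1$ by the maximum principle. Identity (3.5) holds with $\kappa_\varepsilon$, and $\kappa_\varepsilon|v|$ vanishes where the boundary curve meets the axis. Hence, for small $\varepsilon$,
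$$\mu(B_{3/8})\le\mu(\zeta_{1/2})=J(1/2)\le CE(1/2)\le C.$$
Here $\mathcal P$ consists of constants, so the maximum principle gives $E(t/2)\le2E(t)$ for $C\varepsilon\le t\le1/2$. Iterating (3.4) yields $E(t)\le C$ for all dyadic $t\in[C\varepsilon,1/2]$.

By Schauder estimates, a subsequence of $h_\varepsilon$ converges smoothly away from $0$. The limit $h$ has bounded excess at all dyadic scales. It therefore extends continuously to $0$, with $h-h(0)=O(r)$. Apply Theorem 1 with $\alpha=\bar\alpha$, and note that $Dh(0)=0$ because $\cos s\ne0$. ∎

Assume (V), and let $m(t)=t^{-1}\sup_{K_t}|u|$. For small $t$ put $\hat u(x)=u(tx)/t$, $\delta=t^\alpha$ and $M=m(4t)$. By (P) and Lemma 2.2 there is $\tilde L$ as in Lemma 6.1 with
$$|\tilde L\hat u|\le C\delta r^{\alpha-1}(|D\hat u|+1)\ \text{ in }K_2,\qquad|\beta_s\cdot D\hat u|\le C(\delta|D\hat u|+1)\ \text{ on }\Gamma_2 .$$
By (4.3), $|D\hat u|\le C(M+1)$ for $1/2\le r\le2$.

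Choose a smooth axisymmetric $\varphi$ that is within $1$ of $\tilde\beta\cdot D\hat u-\hat u$ on $\operatorname{supp}\chi$ and satisfies $|\varphi|\le C(M+1)$. Let $h$ be the corresponding function from Lemma 6.1, so that $|Dh|\le C(M+1)r^{\bar\alpha}$ in $K_{1/2}$.

Put $w=\hat u-h$. Then $|D\hat u|\le|Dw|+C(M+1)$ throughout $\overline G\setminus\{0\}$, and
$$\mathcal Bw=(1-\chi)\tilde\beta\cdot D\hat u+\chi(\tilde\beta\cdot D\hat u-\hat u-\varphi).$$
Consequently, with $Q=C(\delta M+1)$,
$$|\tilde Lw|\le r^{\alpha-1}(C\delta|Dw|+Q),\qquad|\mathcal Bw|\le C\delta|Dw|+Q. \tag{6.1}$$

Let $\psi=C_1-C_2z-r^{1+\alpha}$. Taking first $C_2$ and then $C_1$ large gives $\psi\ge0$, $\tilde L\psi\le-cr^{\alpha-1}$ and $\mathcal B\psi\le-1$.

We claim that $|w|\le C_3Q\psi$ if $C_3$ is large and $\delta$ is small. Otherwise, for one choice of sign, $Z=\pm w-C_3Q\psi$ has a positive maximum. There are three cases.

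* At an interior maximum, $|Dw|\le CC_3Q$ and $\tilde LZ\le0$. But (6.1) gives $\tilde LZ\ge Qr^{\alpha-1}(cC_3-1-C\delta C_3)>0$.
* At a boundary maximum other than $0$, the gradient $DZ$ is a nonnegative multiple of the outward normal, so $\mathcal BZ\le-c|DZ|$. But (6.1) gives $\mathcal BZ\ge Q(C_3-1-C\delta C_3)-C\delta|DZ|$, a contradiction.
* A maximum at $0$ gives $\pm\hat u\le-C_2C_3Qz+o(r)$, which contradicts (V).

This proves the claim. Since $\hat u(0)=0$, it follows for $\vartheta\le1/2$ that
$$m(\vartheta t)\le C\big(\vartheta^{\bar\alpha}+t^\alpha/\vartheta\big)\,m(4t)+C/\vartheta .$$
Fix $\vartheta$ small. Then $m(\vartheta t)\le\frac12m(4t)+C$ for all sufficiently small $t$. So $m$ is bounded, which means $u=O(r)$. ∎

## 7. Proof of Theorems 3(c) and 4

### 7.1. The threshold

Let $\Psi_0=-\log r+\psi_0(\theta)$, where
$$\psi_0(0)=0,\qquad\psi_0'(\theta)=\frac{n-2}{\sin^{n-2}\theta}\int_0^\theta\sin^{n-2}t\,dt .$$
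This function is harmonic in $K$. On $\Gamma$ we have $\beta_s=\cos(\theta_0-s)e_r-\sin(\theta_0-s)e_\theta$, and therefore
$$r\,\beta_s\cdot D\Psi_0=-\sqrt{1+\psi_0'(\theta_0)^2}\;\sin(s-s_*). \tag{7.1}$$
Clearly $\theta_0-\pi<s_*<\theta_0-\pi/2$. If $\theta_0<\pi/2$, then $\psi_0'(\theta_0)\le\frac{n-2}{n-1}\tan\theta_0$. Hence $|s_*|<\pi/2$ in all cases.

Since $h_0=1$, $h_1=z$ and $\partial_\gamma h_\gamma|_{\gamma=0}=-\Psi_0$, we have
$$b(0)=0,\qquad b(1)=\cos s,\qquad\operatorname{sgn}b'(0)=\operatorname{sgn}(s-s_*). \tag{7.2}$$
In particular $b\not\equiv0$, so its zeros are isolated.

**Regularity in Theorem 4(a).** By Theorem 3(a) and (b), it suffices to verify (V) when $s_*\le s<\pi/2$. We first find a function $\Psi$ that tends to $+\infty$ at the vertex and satisfies $L'\Psi\le0$ and $\beta\cdot D\Psi\le0$ near it.

If $s>s_*$, take $\Psi=\Psi_0-\varepsilon_0\log r$ with $\varepsilon_0>0$ small. By (7.1), $\Delta\Psi\le-cr^{-2}$ and $\beta_s\cdot D\Psi\le-c/r$. These terms dominate the errors from the variable coefficients.

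If $s=s_*$, choose $\delta\in(0,\alpha)$ with $b(\delta)\ne0$. Take $\Psi=\Psi_0-r^\delta+c_1h_\delta$, with $c_1$ chosen so that $\beta_s\cdot D\Psi=-r^{\delta-1}$. Then $\Delta\Psi=-\delta(\delta+n-2)r^{\delta-2}$. The errors are $O(r^{\alpha-2})$ in the equation and $O(r^{\alpha-1})$ on the boundary, so they are again dominated.

Normalize as in (5.1) and suppose (V) fails. After a change of sign, $u\le cz+o(r)$ with $c<0$. Let $\Phi(x)=|x+e_z/4|^{-k}$, with $k$ so large that $A^{ij}\Phi_{ij}\ge0$ for all elliptic $A$. On $K_t$ consider
$$W=u-cz+r^{1+\alpha/2}+\varepsilon t\big(\Phi(x/t)-\Phi(0)\big).$$
We have $\beta\cdot Du\to0$ at the vertex, $-c\cos s>0$, and $\Phi(0)>\max_{r=1}\Phi$. Taking first $\varepsilon$ and then $t$ small, we therefore obtain
$$L'W>0\ \text{ in }K_t,\qquad\beta\cdot DW>0\ \text{ on }\Gamma_t,\qquad\max_{r=t}W<0.$$
For $\eta>0$, the function $W-\eta\Psi$ must attain its maximum on $r=t$. Letting $\eta\to0$ and then $x\to0$ gives $0=W(0)\le\max_{r=t}W<0$. This contradiction proves (V). ∎

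**The counterexamples in Theorems 3(c) and 4(a).** If $-\pi/2<s<s_*$ or $s>\pi/2$, then $b'(0)$ and $b(1)$ have opposite signs by (7.2). So $b$ has a zero $\gamma\in(0,1)$, and $h_\gamma$ is a non-Lipschitz solution with zero data.

When $s>\pi/2$ this solution changes sign. Otherwise it would be positive in $K$, by the strong maximum principle and Hopf's lemma. The minimum principle for $h_\gamma+\eta\Psi$, with $\Psi=\Psi_0-\varepsilon_0\log r$ and $\eta\to0$, would then give $0=h_\gamma(0)\ge\min_{r=1}h_\gamma>0$. Since $h_\gamma$ changes sign and $\gamma<1$, the premise of (V) never holds, so (V) is satisfied.

If $s=\pm\pi/2$, take $u=\partial_\gamma h_\gamma|_{\gamma=1}=z\log r+O(r)$. It is harmonic and not Lipschitz, and $\beta_s\cdot Du=b'(1)$ is constant. For $s=\pi/2$ we have $\theta_0>\pi/2$, so $z$ takes both signs in $K$. Again the premise of (V) never holds. ∎

### 7.2. The optimal exponent

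**Lemma 7.1.** *Every zero of $b$ with positive real part is real.*

*Proof.* Suppose $b(p+iq)=0$ with $p>0$ and $q\neq0$. By conjugation we may take $q>0$. Let $h=\operatorname{Re}h_{p+iq}$. It solves the homogeneous problem, vanishes at $0$, and equals $z^p\cos(q\log z)$ on the axis. Thus $(-1)^kh(x_k)>0$ at the points $x_k=e^{-k\pi/q}e_z$, $k\ge1$.

Consider the component of $\{(-1)^kh>0\}$ containing $x_k$ in the meridian section of $K_1$. By the strong maximum principle and Hopf's lemma, it reaches the arc $r=1$. Join $x_k$ within this component to a point of the arc, at angle $\phi_k$.

Consecutive paths are disjoint, so $\phi_k<\phi_{k+1}$ by the Jordan curve theorem. Hence $h|_{r=1}$ has infinitely many zeros in $[0,\theta_0]$. This is impossible, since it is analytic on this closed interval and equals $1$ at $\theta=0$. ∎

We also use the following consequence of Kondrat'ev's theorem ([K]; [KMR, §6.1]). Suppose $W$ is smooth and harmonic in $K$, satisfies $\beta_s\cdot DW=0$ on $\Gamma$, and obeys $|W|\le C(r^{p_1}+r^{p_2})$ with $p_1\le p_2$. Then $W$ is a finite sum of terms $r^\gamma(\log r)^k\,Y_{\gamma,k}(x/r)$ with $p_1\le\operatorname{Re}\gamma\le p_2$.

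If $W$ is axisymmetric, so is each $Y_{\gamma,k}$. For each exponent $\gamma$ that occurs, the coefficient of the highest power of $\log r$ gives a homogeneous solution, so $b(\gamma)=0$.

**Proof of Theorem 4(b).** The solution $h_{\gamma_*}$ shows that (1.1) fails for $\alpha>\gamma_*-1$.

Let $\alpha<\min\{1,\gamma_*-1\}$ and $\alpha'=\min\{\alpha,\bar\alpha\}$. Theorem 1 gives $|Du(0)|\le C\mathcal N$. We may therefore subtract the tangent plane and assume $u(0)=0$, $Du(0)=0$, $g(0)=0$ and $\mathcal N\le1$.

Suppose (1.1) fails. Then there are such solutions $u_k$, of problems with the same structure constants and modulus $\omega$, for which $t^{-1-\alpha}\sup_{K_t}|u_k|$ exceeds $k$ for some $t$. Let $t_k$ be the largest $t$ at which this ratio equals $k$. Then $t_k\to0$. The functions $W_k(x)=u_k(t_kx)/(kt_k^{1+\alpha})$ satisfy
$$\sup_{K_1}|W_k|=1,\qquad\sup_{K_R}|W_k|\le R^{1+\alpha}\quad(1\le R\le1/t_k).$$
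In the rescaled problems the data and lower order coefficients tend to zero, while $A\to I$ and $\beta\to\beta_s$, locally uniformly in $K$.

By Theorem 1, the $W_k$ are bounded in $C^{1,\alpha'}(\overline{K_R})$ for each $R$. A subsequence converges locally in $C^1$ to a function $W\not\equiv0$. This limit is harmonic and satisfies $\beta_s\cdot DW=0$, so it is smooth up to $\Gamma$. Since $W(0)=0$ and $DW(0)=0$, we have $|W|\le C(r^{1+\alpha'}+r^{1+\alpha})$.

Hence $b$ has a zero with real part in $[1+\alpha',1+\alpha]$. By Lemma 7.1 this zero is real, which contradicts $1+\alpha<\gamma_*$. ∎
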